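\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{defin}{Definition}
\title{Expansiveness of algebraic actions on locally compact and pro-Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a Hausdorff topological group with identity $e$. An \emph{endomorphism action} of a semigroup $\G$ on $G$ is a homomorphism $\rho$ from $\G$ into the semigroup of continuous endomorphisms of $G$. We assume that $\G$ has a unit $1$ which acts as the identity; Remark \ref{unit} deals with other semigroups. The action is \emph{expansive} if
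$$\bigcap_{\g\in\G}\rho(\g)^{-1}(U)=\{e\}$$
for some neighborhood $U$ of $e$.

Bhattacharya \cite{Bh} characterized the expansive actions of arbitrary semigroups on two classes of groups. An action on a connected Lie group is expansive exactly when no non-zero vector of the Lie algebra has a bounded orbit. An action on a compact connected finite-dimensional abelian group is expansive exactly when the same condition holds and the dual group is a finitely generated $\Z[\G]$-module.

For compact abelian groups the restrictions on dimension and connectedness are now known to be unnecessary. Following the work of Schmidt \cite{Sc} on $\Z^d$, criteria of this kind were proved by Einsiedler and Rindler \cite{ER} and by Chung and Li \cite{CL} for countable groups, and by Donoso-Echenique \cite{DE} for countable monoids and certain other semigroups. These proofs use Pontryagin duality. The results for general locally compact groups concern mainly a single map (cf.\ \cite{GR}, \cite{Pe}, \cite{Sh}). In particular, Shah \cite{Sh} proved that an automorphism is expansive if and only if it is expansive on a given invariant closed normal subgroup and on the quotient, so that the group can be studied piece by piece. This reduction is not available for general $\G$, since expansiveness is not inherited by quotients (Examples \ref{ex1} and \ref{ex2}).

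\medskip
Here we give a criterion which holds for every semigroup and every locally compact group. We then examine how far it extends to groups which are not locally compact. It remains true for all pro-Lie groups, that is, projective limits of finite-dimensional Lie groups. It fails for Banach--Lie groups, and we determine the acting groups for which it fails.

\medskip
Section 2 contains the linear part of the argument. We call $G$ \emph{locally pro-Lie} if it has an open subgroup which is a pro-Lie group. By the Gleason--Yamabe theorem \cite{Ya}, every locally compact group is locally pro-Lie. For such a group the set $L(G)$ of continuous homomorphisms $\R\to G$ is a topological vector space, possibly of infinite dimension, and $\rho$ induces a linear action on it by
$$\rho_e(\g)(X)=\rho(\g)\circ X .$$
A subgroup is \emph{invariant} if every $\rho(\g)$ maps it into itself. Our main result is proved in Section 3.

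\begin{thmA}
Let $G$ be a locally compact group, or more generally a locally pro-Lie group. An endomorphism action $\rho$ of a semigroup $\G$ on $G$ is expansive if and only if both of the following hold.

\medskip
a) Some neighborhood of $e$ contains no non-trivial invariant subgroup.

\medskip
b) No non-zero element of $L(G)$ has a bounded $\rho_e$-orbit.
\end{thmA}

No countability, metrizability or surjectivity is assumed. In the same section we show that an expansive semigroup action on an $n$-dimensional Lie group is already expansive on a subsemigroup with at most $n$ generators, and that this bound is sharp.

\medskip
In Section 4 we turn to connected locally compact groups, where a) can be put in algebraic form. Such a group has a largest compact normal invariant subgroup, which we denote by $K_\rho$. The group $\widehat{K_\rho}$ of continuous homomorphisms from $K_\rho$ to the circle is a right $\Z[\G]$-module under composition.

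\begin{thmB}
An endomorphism action $\rho$ of a semigroup $\G$ on a connected locally compact group $G$ is expansive if and only if both of the following hold.

\medskip
a$'$) The $\Z[\G]$-module $\widehat{K_\rho}$ is finitely generated.

\medskip
b) No non-zero element of $L(G)$ has a bounded $\rho_e$-orbit.

\medskip\noindent
Moreover, b) alone implies that $K_\rho$ is central in $G$.
\end{thmB}

Section 5 treats Banach--Lie groups. They have no small subgroups, so a) always holds, and b) is still necessary for expansiveness.

\begin{thmC}
For a group $\G$ the following are equivalent.

\medskip
1) Every automorphism action of $\G$ on a Banach--Lie group which satisfies b) is expansive.

\medskip
2) $\G$ is not the union of a strictly increasing sequence of subgroups.

\medskip\noindent
In particular, a countable group satisfies 1) if and only if it is finitely generated.
\end{thmC}

\begin{remark}
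Both main theorems of \cite{Bh} are special cases of Theorem B. If $G$ is a Lie group then $\widehat{K_\rho}$ is finitely generated as a group, and if $G$ is compact then $K_\rho=G$. At the other extreme, if $G$ is locally compact and totally disconnected, then it has arbitrarily small open subgroups and Theorem A is immediate from the definition.
\end{remark}

\section{Preliminaries}

We write $\g x$ for $\rho(\g)(x)$ and $\g X$ for $\rho_e(\g)(X)$. Subsemigroups are understood to contain $1$. For $A\subset G$ we put
$$W(A)=\{x\in G\mid \g x\in A\ \ \forall\g\in\G\}.$$
Thus $\rho$ is expansive when $W(U)=\{e\}$ for some neighborhood $U$ of $e$. If $A$ is a subgroup, then $W(A)$ is the largest invariant subgroup of $A$. Until Section 5, Lie groups are finite-dimensional and may have any number of components.

\begin{remark}\label{unit}
Let $\G$ be a semigroup of endomorphisms which does not contain the identity. Then $\G$ is expansive if and only if $\G\cup\{{\rm Id}\}$ is expansive and $\bigcap_{\g\in\G}\ker\g=\{e\}$. Necessity is clear. Conversely, let $U$ be a neighborhood which shows that $\G\cup\{{\rm Id}\}$ is expansive. If $\G x\subset U$, then the $(\G\cup\{{\rm Id}\})$-orbit of each $\g x$ lies in $U$. Hence $\g x=e$ for all $\g\in\G$, and $x=e$.
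\end{remark}

Let $G$ be locally pro-Lie, and fix an open pro-Lie subgroup $H$. Let $\NN$ be the set of closed normal subgroups $N$ of $H$ such that $H/N$ is a Lie group, and let $\pi_N:H\to H/N$ be the quotient map. We use the following results of Hofmann and Morris (\cite[Chapters 3 and 4]{HM1}; see also \cite{Gl}).

\begin{itemize}
\item[(P1)] $\NN$ is a filter basis and $H=\varprojlim_{N\in\NN}H/N$. In particular, the sets $\pi_N^{-1}(O)$, with $N\in\NN$ and $O$ an identity neighborhood in $H/N$, form a neighborhood basis at $e$.
\item[(P2)] For $N\in\NN$, every continuous homomorphism $\R\to H/N$ lifts to a continuous homomorphism $\R\to H$.
\item[(P3)] A closed subgroup of a pro-Lie group is a pro-Lie group.
\end{itemize}

A one-parameter subgroup of $G$ lies in every open subgroup. Hence (P1) gives
$$L(G)=L(H)=\varprojlim L(H/N),$$
and this makes $L(G)$ a topological vector space, independently of the choice of $H$. By (P2), the projections $p_N:L(G)\to L(H/N)$ are surjective. We give each $L(H/N)$ the maximum norm $|\cdot|$ with respect to some basis, and put $|X|_N=|p_N(X)|$. The sets $\{X\mid |X|_N<\epsilon\}$ form a neighborhood basis at $0$.

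The continuous dual $L(G)'$ consists of the functionals $f\circ p_N$ with $N\in\NN$ and $f\in L(H/N)^*$. So a subset of $L(G)$ is bounded if and only if every $|\cdot|_N$ is bounded on it, and also if and only if every element of $L(G)'$ is bounded on it. We shall also need the following fact.

\begin{itemize}
\item[(P4)] Every linear form $\lambda$ on $L(G)'$ is evaluation at some $X\in L(G)$.
\end{itemize}

Indeed, for each $N$ the form $f\mapsto\lambda(f\circ p_N)$ on $L(H/N)^*$ is evaluation at a unique $X_N\in L(H/N)$. By uniqueness the $X_N$ are compatible, so they define an element of the projective limit.

\begin{lemma}\label{factor}
Let $S$ be a finite set of continuous endomorphisms of $G$ and let $N\in\NN$. There exist $M\in\NN$, an open subgroup $H_1$ of $H$ containing $M$, and Lie group homomorphisms $\phi_s:H_1/M\to H/N$ such that for all $s\in S$,
$$\pi_N\circ s=\phi_s\circ\pi_M\ \text{ on }H_1,\qquad p_N(s\circ X)={\rm d}\phi_s(p_M(X))\ \ \forall X\in L(G).$$
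\end{lemma}

\begin{proof}
Put $H_1=H\cap\bigcap_{s\in S}s^{-1}(H)$. Let $O$ be an identity neighborhood in $H/N$ containing no non-trivial subgroup. By (P1) there is $M\in\NN$ with $M\subset H_1$ and $\pi_N(s(M))\subset O$ for all $s\in S$. Then $\pi_N\circ s$ is trivial on $M$ and induces a continuous homomorphism $\phi_s$ on $H_1/M$. Since $H_1/M$ is open in $H/M$, these two groups have the same Lie algebra. The second identity follows from the first because $X(\R)\subset H_1$.
\end{proof}

In particular, each $\rho_e(\g)$ is a continuous linear map. It therefore makes sense to ask whether $\rho_e$ is expansive on the additive group $L(G)$.

\begin{defin}
A subgroup $N\in\NN$ is \emph{separating} if the only $X\in L(G)$ with $|\g X|_N=0$ for all $\g\in\G$ is $X=0$. Equivalently, $W(N)$ contains no non-trivial one-parameter subgroup.
\end{defin}

The next proposition converts the absence of bounded orbits into an inequality involving finitely many elements of $\G$. It plays the role of the compactness argument in \cite[Lemma 3.1]{Bh}. The use of $\ell^1$--$\ell^\infty$ duality in this context goes back to the work on compact abelian groups in \cite{ER}, \cite{DS} and \cite{CL}.

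\begin{proposition}\label{linear}
The action $\rho_e$ is expansive if and only if b) holds and some $N\in\NN$ is separating. In that case, for every separating $N$ there is a finite set $S\subset\G$ containing $1$ such that
\begin{equation}\label{ineq}
|X|_N\le\tfrac12\max_{s\in S}|sX|_N\qquad\forall X\in L(G).
\end{equation}
\end{proposition}

\begin{proof}
Suppose $\rho_e$ is expansive. Then for some $N$ and some $\epsilon>0$, the set $\{X\mid|X|_N<\epsilon\}$ contains no non-zero orbit. By scaling, $\sup_\g|\g X|_N=\infty$ for every $X\ne0$. So $N$ is separating and b) holds.

Now suppose b) holds and $N$ is separating. Let $f_1,\ldots,f_d\in L(G)'$ be the coordinates of $p_N$, so that $|X|_N=\max_i|f_i(X)|$. The functionals $f_i\circ\g$ span $L(G)'$. Otherwise some non-zero linear form on $L(G)'$ would vanish on all of them, and by (P4) this would contradict the choice of $N$. Hence
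$$q(f)=\inf\Big\{\sum_{i,\g}|c_{i,\g}|\ \Big|\ f=\sum_{i,\g}c_{i,\g}\,f_i\circ\g\Big\},$$
where the sums are finite, defines a seminorm on $L(G)'$. Since $\G$ is a semigroup, $q(f\circ\g)\le q(f)$ for all $f$ and $\g$.

We claim that $q=0$. If not, the Hahn--Banach theorem gives a non-zero linear form $\lambda$ on $L(G)'$ with $|\lambda|\le q$. By (P4) it is evaluation at some $X\ne0$. Then
$$|f(\g X)|=|\lambda(f\circ\g)|\le q(f\circ\g)\le q(f)\qquad\forall f\in L(G)',\ \g\in\G.$$
So the orbit of $X$ is bounded, contrary to b). This proves the claim.

It follows that each $f_j$ is a finite linear combination of the $f_i\circ\g$ in which the absolute values of the coefficients add up to at most $1/2$. Let $S$ consist of $1$ and the elements of $\G$ which occur in these $d$ combinations. Then (\ref{ineq}) holds.

Finally, suppose that $m=\sup_\g|\g X|_N$ is finite. Applying (\ref{ineq}) to every $\g X$ gives $m\le m/2$. Thus $m=0$, and so $X=0$. Hence $\rho_e$ is expansive.
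\end{proof}

\section{Expansive actions on locally pro-Lie groups}

We keep the notation of Section 2. The map $X\mapsto X(1)$ from $L(G)$ to $G$ need not be locally injective or locally surjective, and $\G$ need not act on any of the groups $H/N$. However, the inequality (\ref{ineq}) can be read in a single Lie quotient of $H$, and from there it can be carried over to $G$.

\begin{proposition}\label{transfer}
Suppose $\rho_e$ is expansive and $N\in\NN$ is separating. Then $W(V)\subset W(N)$ for some neighborhood $V$ of $e$.
\end{proposition}

\begin{proof}
Take $S$ as in Proposition \ref{linear}, and apply Lemma \ref{factor} to $\rho(S)$ and $N$ to obtain $M$, $H_1$ and the maps $\phi_s$. Choose $r>0$ such that the exponential map of $H/N$ is injective on the ball $B=\{v\in L(H/N)\mid|v|<r\}$. For $x\in\pi_N^{-1}(\exp B)$ define
$$\delta(x)=|v|,\quad\text{where } v\in B\text{ and }\exp v=\pi_N(x).$$
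Then $\delta(x)<r$, and $\delta(x)=0$ exactly when $x\in N$. Put
$$O=\{Y\in L(H/M)\mid{\rm d}\phi_s(Y)\in B\ \ \forall s\in S\},\qquad V=\pi_M^{-1}(\exp O).$$
As $S$ is finite, $O$ is a neighborhood of $0$, and so $V$ is a neighborhood of $e$. Also $V\subset H_1$, because $\exp O$ lies in the open subgroup $H_1/M$.

Let $x\in V$, and write $\pi_M(x)=\exp Y$ with $Y\in O$. By (P2) there is $X\in L(G)$ with $p_M(X)=Y$. For $s\in S$ we have
$$\pi_N(sx)=\phi_s(\exp Y)=\exp({\rm d}\phi_s(Y)),\qquad{\rm d}\phi_s(Y)=p_N(sX)\in B.$$
Hence $\delta(sx)$ is defined and equals $|sX|_N$. Since $1\in S$, it follows from (\ref{ineq}) that
\begin{equation}\label{ineq2}
\delta(x)\le\tfrac12\max_{s\in S}\delta(sx)\qquad\forall x\in V.
\end{equation}

Now let $x\in W(V)$ and put $m=\sup_\g\delta(\g x)\le r$. Applying (\ref{ineq2}) to each point $\g x$, we get $m\le m/2$. Therefore $m=0$, which means that $x\in W(N)$.
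\end{proof}

\begin{proof}[\bf Proof of Theorem A]
Suppose $W(U)=\{e\}$ for a neighborhood $U$ of $e$. An invariant subgroup contained in $U$ lies in $W(U)$, so a) holds. Choose $N\in\NN$ and $\epsilon>0$ such that
\begin{equation}\label{small}
\pi_N^{-1}(\exp v)\subset U\quad\text{whenever } v\in L(H/N),\ |v|<\epsilon.
\end{equation}
Let $X\in L(G)$ have a bounded orbit. We have $\pi_N(\g(X(t)))=\exp(t\,p_N(\g X))$ for all $\g$ and $t$. So $X(t)\in W(U)$ for all $t$ near $0$. Hence $X$ is trivial, and b) holds.

Conversely, assume a) and b). By (P1), the neighborhood given by a) contains some $N\in\NN$. The invariant subgroup $W(N)$ is then trivial, and in particular $N$ is separating. By Proposition \ref{linear}, $\rho_e$ is expansive. By Proposition \ref{transfer}, there is a neighborhood $V$ of $e$ with $W(V)\subset W(N)=\{e\}$.
\end{proof}

The same argument identifies the property of $\rho$ which corresponds to expansiveness of $\rho_e$. For compact metrizable $G$ it is the analogue for $\G$-actions of Kato's continuum-wise expansiveness \cite{Ka}.

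\begin{corollary}
The action $\rho_e$ is expansive if and only if $W(U)$ is totally disconnected for some neighborhood $U$ of $e$.
\end{corollary}

\begin{proof}
Suppose $W(U)$ is totally disconnected, and choose $N$ and $\epsilon$ as in (\ref{small}). If $|\g X|_N<\epsilon$ for all $\g$, then $X([-1,1])$ is a connected subset of $W(U)$, and so $X=0$. Thus $\rho_e$ is expansive.

For the converse let $N$ be separating. By (P3), the closed subgroup $W(N)$ of $H$ is a pro-Lie group. It has no non-trivial one-parameter subgroup, so by (P2) all its Lie quotients are discrete. By (P1) it is totally disconnected. Now apply Proposition \ref{transfer}.
\end{proof}

By \cite[Corollary 3.2]{Bh}, an expansive action on a connected Lie group is expansive on some finitely generated subsemigroup. The next corollary gives the optimal number of generators. Its proof uses Burnside's classical trace argument.

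\begin{corollary}
Let $\rho$ be an expansive endomorphism action of a semigroup $\G$ on a Lie group of dimension $n\ge1$. Then some subsemigroup generated by at most $n$ elements acts expansively. For no $n$ can this bound be lowered.
\end{corollary}

\begin{proof}
For a finite set $F\subset\G$, let $B(F)$ be the space of vectors in $L(G)$ which have a bounded orbit under the subsemigroup generated by $F$. It is invariant under $F$, and it decreases as $F$ increases. Condition a) is automatic for Lie groups. So by Theorem A it is enough to show that if $B(F)\ne0$, then $B(F\cup\{\g\})\ne B(F)$ for some $\g$.

Suppose there is no such $\g$. Then every element of $\G$ preserves $B(F)$ and has bounded powers on it. Let $E\subset B(F)$ be a minimal non-zero $\G$-invariant subspace, let $\Lambda$ be the image of $\G$ in ${\rm End}(E)$, and let $A$ be the algebra spanned by $\Lambda$. The eigenvalues of each $g\in\Lambda$ have modulus at most $1$, so $|\tr g|\le n$.

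The set $I=\{a\in A\mid\tr(ab)=0\ \forall b\in A\}$ is an ideal of $A$. Its elements are nilpotent, since all their powers have trace zero. Hence $I$ is a nilpotent ideal and $IE\ne E$. As $IE$ is invariant, minimality gives $I=0$. Therefore the forms $a\mapsto\tr(ag)$, $g\in\Lambda$, span the dual of $A$. Each of them is bounded on $\Lambda$, so $\Lambda$ is bounded. This contradicts b).

For the last assertion, let $\G$ be the group of all maps of $\R^n$ of the form
$$(x_1,\ldots,x_n)\mapsto(a_1x_1+\cdots+a_nx_n,\ x_2,\ldots,x_n),\qquad a_1\ne0.$$
Every non-zero orbit is unbounded, so $\G$ is expansive. Each element fixes a hyperplane pointwise, so any $n-1$ elements fix a common line pointwise.
\end{proof}

\begin{example}\label{ex1}
Let $D=(\Z/2\Z)^{\mathbb N}$ and $G=\T^2\times D$, and fix a hyperbolic matrix $A\in SL(2,\Z)$. Let $\G$ consist of the automorphisms
$$(x,d)\mapsto(A^kx+\psi(d),\ d),$$
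where $k\in\Z$ and $\psi:D\to\T^2$ is a continuous homomorphism. The powers of $A$ give b). Let $O$ be an identity neighborhood in $\T^2$ with no non-trivial subgroup. An invariant subgroup contained in $O\times D$ lies in $\{0\}\times D$ and is killed by every $\psi$, so it is trivial. Thus the action is expansive, although it is trivial on the infinite compact group $G/G^0=D$.
\end{example}

\section{Expansive actions on connected locally compact groups}

In this section $G$ is connected and locally compact. Then $G$ is a pro-Lie group, and we take $H=G$. Moreover $G$ has a largest compact normal subgroup $K$, and $G/K$ is a Lie group (see \cite{Iw}, \cite{Ya}). An endomorphism need not preserve $K$, and we put
$$K_\rho=W(K).$$
Preimages of normal subgroups are normal, so $K_\rho$ is the largest compact normal invariant subgroup of $G$.

The following lemma is an infinitesimal form of Lam's theorem \cite{La} on the commutativity of compact connected groups with expansive actions.

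\begin{lemma}\label{central}
If b) holds, then $K_\rho$ is central in $G$.
\end{lemma}

\begin{proof}
A compact normal subgroup of a connected locally compact group is central as soon as its identity component is abelian (\cite[Lemma 2.1]{Sh}, a consequence of \cite{Iw}). So it suffices to show that $K_\rho^0$ is abelian.

Suppose it is not. Every compact connected group is the quotient, by a totally disconnected central subgroup, of the product of a compact connected abelian group and a family of simply connected compact simple Lie groups \cite[Theorem 9.24]{HM2}. For $K_\rho^0$ this family is non-empty. A root subgroup of one of its members gives a non-trivial continuous homomorphism $\theta:SU(2)\to K_\rho$. Put
$$X(t)=\theta({\rm diag}(e^{it},e^{-it})).$$
Since every element of $SU(2)$ is conjugate to a diagonal one, $X\ne0$.

Fix $N\in\NN$, and choose an embedding $j$ of the compact Lie group $\pi_N(K_\rho)$ in a unitary group $U(m)$. As $K_\rho$ is invariant, $j\circ\pi_N\circ\rho(\g)\circ\theta$ is an $m$-dimensional unitary representation of $SU(2)$ for each $\g$. Its weights have absolute value less than $m$. Hence the skew-Hermitian matrix ${\rm d}j(p_N(\g X))$ has operator norm less than $m$. Since ${\rm d}j$ is injective and does not depend on $\g$, we get $\sup_\g|\g X|_N<\infty$. As $N$ was arbitrary, the orbit of $X$ is bounded, contrary to b).
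\end{proof}

\begin{proof}[\bf Proof of Theorem B]
In view of Theorem A and Lemma \ref{central}, it is enough to show that a) and a$'$) are equivalent when $K_\rho$ is abelian.

Assume a), and let $U$ be an open neighborhood of $e$ containing no non-trivial invariant subgroup. Characters separate the points of $K_\rho$, so by compactness there is a finite set $F\subset\widehat{K_\rho}$ with $\bigcap_{\chi\in F}\ker\chi\subset U$. The annihilator in $K_\rho$ of the submodule generated by $F$ is an invariant subgroup contained in $U$, and is therefore trivial. By duality, $F$ generates the module $\widehat{K_\rho}$.

Conversely, let $F$ be a finite generating set of this module. Choose a neighborhood $U$ of $e$ whose image in the Lie group $G/K$ contains no non-trivial subgroup, and such that $|\chi(x)-1|<1$ for all $x\in U\cap K_\rho$ and $\chi\in F$. Let $A\subset U$ be an invariant subgroup. Then $A\subset K$, and by invariance $A\subset K_\rho$. For $\chi\in F$, the group $\chi(A)$ lies in the arc $|z-1|<1$ of the unit circle, so it is trivial. By invariance, all the characters $\chi\circ\rho(\g)$ are trivial on $A$. They generate $\widehat{K_\rho}$ as a group, so $A=\{e\}$.
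\end{proof}

\begin{corollary}\label{liecentre}
Let $G$ be a connected locally compact group whose center is a Lie group. An endomorphism action on $G$ is expansive if and only if it satisfies b).
\end{corollary}

\begin{proof}
If b) holds, then $K_\rho$ is a compact subgroup of the center, and hence a compact abelian Lie group. So its dual is finitely generated.
\end{proof}

We end the section with two examples. They show that Theorem B cannot be obtained by treating $K$ and $G/K$ separately.

\begin{example}\label{ex2}
This is a variant of the example at the end of \cite[Section 3]{Bh}. Let $G=\T^2\times\R$, let $A\in SL(2,\Z)$ be hyperbolic, and let $\G$ consist of the automorphisms
$$(x,t)\mapsto(A^kx+tb,\ t),\qquad k\in\Z,\ b\in\R^2 .$$
Let $(v,t)\in L(G)$ be non-zero. Varying $b$ if $t\ne0$, and $k$ if $t=0$, we see that its orbit is unbounded. So the action is expansive, while the induced action on $G/K=\R$ is trivial.
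\end{example}

\begin{example}
Let $G=SL(3,\R)\times SO(3)^{\mathbb N}$. Let $\G$ be generated by the inner automorphisms of $G$ and the endomorphism
$$\tau(g;k_1,k_2,\ldots)=(k_1;k_2,k_3,\ldots).$$
If $X\in L(G)$ is non-zero, then some $\tau^jX$ has a non-zero component in $\mathfrak{sl}(3,\R)$. The adjoint orbit of this component is unbounded, because the vectors with bounded adjoint orbit form a proper ideal. As $G$ has trivial center, the action is expansive by Corollary \ref{liecentre}. Here $K_\rho$ is trivial, whereas $K=SO(3)^{\mathbb N}$ is non-abelian and infinite-dimensional. By Theorem B, $K$ itself admits no expansive action.
\end{example}

\section{Expansive actions on Banach--Lie groups}

Now let $G$ be a real Banach--Lie group, with Lie algebra $L(G)$; we refer to \cite{Bo} for the basic theory. Each $\rho_e(\g)$ is a bounded operator, and $\g(\exp X)=\exp(\g X)$. We choose a norm with $\|[X,Y]\|\le\|X\|\,\|Y\|$, and write $B_t$ for the open ball of radius $t$ about $0$. Every $\exp(B_t)$ is a neighborhood of $e$. We fix $r\in(0,1]$ such that $\exp$ is injective on $B_r$.

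If $X$ has a bounded orbit and $U$ is a neighborhood of $e$, then $\exp(tX)\in W(U)$ for all $t$ near $0$. Thus b) is necessary for expansiveness. The next proposition lists cases in which it is sufficient. The first case adapts the proof of \cite[Theorem A]{Bh}. The other two rest on the ideas of Lazard and Tits \cite{LT} on the injectivity of the exponential map.

\begin{proposition}\label{banach}
An endomorphism action $\rho$ on $G$ which satisfies b) is expansive in each of the following cases.
\begin{enumerate}
\item $\G$ is generated as a semigroup by a set $S$ with $\sup_{s\in S}\|\rho_e(s)\|<\infty$.
\item $G$ contains no circle subgroup.
\item Every $\rho(\g)$ is an automorphism, and the center of $G^0$ contains no circle subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
In the last two cases put $S=\G$. We will find $\epsilon>0$ such that
\begin{equation}\label{log}
s\in S,\quad X,Y\in B_\epsilon,\quad\exp(sX)=\exp Y\quad\Longrightarrow\quad sX=Y.
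\end{equation}
This suffices. Indeed, suppose $X\in B_\epsilon$ and $\exp X\in W(\exp B_\epsilon)$. By (\ref{log}) and induction on word length, the orbit of $X$ lies in $B_\epsilon$. Then $X=0$ by b).

In the first case take $\epsilon=r/C$, where $C\ge1$ bounds the norms $\|\rho_e(s)\|$. Then $sX$ and $Y$ both lie in $B_r$, and (\ref{log}) follows.

In the other cases take $\epsilon=r$. Let $s,X,Y$ satisfy the hypotheses of (\ref{log}), and put $X'=sX$ and $Z=X'-Y$. Since $\exp(tX')$ commutes with $\exp X'=\exp Y$, we have
$$\exp(e^{t\ad X'}Y)=\exp Y\qquad\forall t\in\R.$$
For $t$ near $0$ the vector $e^{t\ad X'}Y$ lies in $B_r$, so it equals $Y$. Differentiating gives $[X',Y]=0$, and therefore $\exp Z=e$. So either $Z=0$ or $\exp(\R Z)$ is a circle subgroup. This settles the second case.

In the third case $\ad X'$ is conjugate to $\ad X$. Hence the spectra of $\ad X'$ and $\ad Y$, on the complexification of $L(G)$, lie in the open unit disc. Also
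$$e^{\ad X'}={\rm Ad}(\exp X')={\rm Ad}(\exp Y)=e^{\ad Y}.$$
Applying the principal logarithm through the holomorphic functional calculus, we get $\ad X'=\ad Y$. Thus $\ad Z=0$, and $\exp(\R Z)$ is central in $G^0$. It is therefore not a circle, and $Z=0$.
\end{proof}

Condition 2) of Theorem C is familiar from Serre's characterization of property (FA) \cite{Se}. The set $E$ in the proof below is the vertex set of the coset tree used there.

\begin{proof}[\bf Proof of Theorem C]
Assume 2), and let $\rho$ satisfy b). The sets
$$S_n=\{\g\in\G\mid\|\rho_e(\g)\|\le n,\ \|\rho_e(\g^{-1})\|\le n\}$$
generate an increasing sequence of subgroups with union $\G$. By 2), some $S_n$ generates $\G$. Being symmetric, it generates $\G$ as a semigroup. So $\rho$ is expansive by Proposition \ref{banach}.

Now suppose that $\G$ is the union of subgroups $\G_1\subsetneq\G_2\subsetneq\cdots$. We construct a non-expansive action satisfying b) on a connected abelian group modelled on a Hilbert space. Put $l(\g)=\min\{i\mid\g\in\G_i\}$. This function is unbounded, and $l(\g\eta)\le\max\{l(\g),l(\eta)\}$. Let $E$ be the disjoint union of the coset spaces $\G/\G_i$, and let $o_i$ be the identity coset in $\G/\G_i$. Define a weight on $E$ by
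$$w(o_i)=1/i,\qquad w(\eta\G_i)=l(\eta)\quad\text{for }\eta\notin\G_i.$$
This is well defined, since $l$ is constant on each coset of $\G_i$ other than $\G_i$. We claim that
\begin{equation}\label{weight}
w(\g p)\le l(\g)^2\,w(p)\qquad\forall\g\in\G,\ p\in E.
\end{equation}
If $p=o_i$ and $\g\in\G_i$, then $\g p=p$. If $p=o_i$ and $\g\notin\G_i$, then $l(\g)>i$, so $w(\g p)=l(\g)\le l(\g)^2/i$. If $p=\eta\G_i\ne o_i$, then $w(\g p)\le\max\{l(\g),l(\eta)\}\le l(\g)w(p)$. This proves the claim.

Let $\mathcal H$ be the Hilbert space of functions $f:E\to\R$ with
$$\|f\|^2=\sum_{p\in E}w(p)^2f(p)^2<\infty .$$
By (\ref{weight}), the formula $(\g f)(p)=f(\g^{-1}p)$ defines an action of $\G$ on $\mathcal H$ by bounded operators. If $f(p)\ne0$, then $\|\g f\|\ge w(\g p)|f(p)|$ for all $\g$. Since $w$ is unbounded on each $\G/\G_i$, every non-zero $f$ has an unbounded orbit.

Let $D\subset\mathcal H$ be the group of finitely supported integer-valued functions whose sum over each $\G/\G_i$ is zero. It is $\G$-invariant. A non-zero element of $D$ is non-zero at some point other than the $o_i$, so its norm is at least $1$. Hence $D$ is discrete, and $G=\mathcal H/D$ is a Banach--Lie group with $L(G)=\mathcal H$. The induced automorphism action of $\G$ on $G$ satisfies b).

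Let $u_i$ be the indicator function of $o_i$. Then $u_i\notin D$, while $\g u_i-u_i\in D$ for all $\g$. Thus $u_i+D$ is a non-zero fixed point of the action. Since $\|u_i\|=1/i$, these fixed points converge to the identity, and the action is not expansive.
\end{proof}

\begin{remark}
In this construction the action on $\mathcal H$ is expansive and the action on $\mathcal H/D$ is not. Neither group has small subgroups, and the two actions induce the same action on the Lie algebra. So when 2) fails, no condition on $\rho_e$ can take the place of b) in a version of Theorem A for Banach--Lie groups.
\end{remark}

\end{document}
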